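\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title[$\ell_\infty^n$ in a finite Lipschitz-free space]
{Isometric copies of $\ell_\infty^n$ in finite Lipschitz-free spaces\\
from the shadow of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haller proved that for every $n$ there is a finite set
$M\subset\Z^n$, with the $\ell_\infty$-metric, whose Lipschitz-free space
contains $\ell_\infty^n$ isometrically. We give a short geometric proof.
The embedding is defined by one formula, and it is linear because the front
and the back of a cube cast the same shadow.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F(M)$ be the real Lipschitz-free space over a metric space $M$ with
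base point $0$, and let $\delta_x\in\F(M)$ be the element corresponding to
$x\in M$. We give a new proof of the following result.

\begin{theorem}[Haller \cite{H}]
For every $n\in\mathbb N$ there are a finite set $M\subset\Z^n$ containing
$0$, equipped with the metric of $\ell_\infty^n$, and elements
$u_1,\dots,u_n\in\F(M)$ such that
\[
\Big\|\sum_{i=1}^n x_iu_i\Big\|=\max_{1\le i\le n}|x_i|
\qquad\text{for all }x_1,\dots,x_n\in\R .
\]
\end{theorem}

\subsection*{Previous results}
By a theorem of Godefroy and Kalton \cite[Theorem~3.1]{GK}, every separable
Banach space $X$ embeds linearly and isometrically into $\F(X)$. So the
difficulty is to make $M$ finite. Khan, Mim and Ostrovskii \cite{KMO} found
finite examples for $n=3,4$ and asked about $n\ge5$. Smaller examples for
$n=3,4$ were given by Dilworth, Kutzarova and Ostrovskii
\cite[Section~8]{DKO}.

To my knowledge, Haller's is the only previous proof for all $n$. It reduces
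the theorem to a system of difference equations for weight functions indexed
by the sign vectors and the coordinate vectors. To solve the system, it
builds a partition of unity from hat functions and smooths it by commuting
averaging operators. It then shows that the result is $C^1$ and identifies
its directional derivatives with finite differences of the weights.

\subsection*{What is new}
The proof below has no difference equations, partition of unity, smoothing
operators or derivatives. We map a cube of dimension $2^n$ linearly to
$\R^n$ and round down to the lattice. Each pair of opposite facets then gives
the image of one sign vector. The only point that needs an argument is that
these images satisfy the same linear relations as the sign vectors. This is
seen by projecting the cube along the relation. The construction needs no
regularity, which is why plain rounding is enough.

Several ingredients are borrowed. Differences of opposite facets of a cube
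are used in \cite{GK}. They also appear in the non-discrete example in
\cite[Section~3]{KMO}, where facets of $[0,1]^n$ are matched along a diagonal
to bound a transportation cost. The idea of representing each sign vector $y$
by an average of steps $\delta_{x+y}-\delta_x$ is Haller's, and our weights,
like his, are lattice values of box splines. The projection argument is the
classical one behind Cauchy's projection formula. No result of these papers
is used in the proof.

\section{The proof}

We use only the two basic properties of $\F(M)$. First,
$\|\delta_x-\delta_{x'}\|=d(x,x')$. Second, every $1$-Lipschitz map from $M$
to a Banach space that vanishes at $0$ extends to a linear map on $\F(M)$ of
norm at most $1$.

\subsection*{The construction}
Let $y_1,\dots,y_m$ be the $m=2^n$ vectors of $\{-1,1\}^n$, and let
$A\colon\R^m\to\R^n$ be the linear map with $Ae_k=y_k$. Let $Q=[0,1]^m$. Its
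facets are $Q_k=\{t\in Q:t_k=0\}$ and $Q_k+e_k$, for $1\le k\le m$. Taking
integer parts coordinatewise, put
\[
M=\{\lfloor At\rfloor:t\in Q\}.
\]
This is a finite subset of $\Z^n$ containing $0$. Write
$F(t)=\delta_{\lfloor At\rfloor}$ for every $t\in\R^m$ with
$\lfloor At\rfloor\in M$, and define
\[
v_k=\int_{Q_k+e_k}F-\int_{Q_k}F\ \in\ \F(M).
\]
All integrals are with respect to $(m-1)$-dimensional volume. They are finite
sums, because $F$ is a step function.

\subsection*{Claim}
\emph{If $\sum_k c_ky_k=0$, then $\sum_k c_kv_k=0$.}

\begin{proof}
We may assume that $c=(c_1,\dots,c_m)$ has Euclidean length $1$. Let $p$ be
the orthogonal projection of $\R^m$ onto $c^\perp$. Since $Ac=0$, we have
$F\circ p=F$ on $Q$. On a facet $S$ of $Q$, with outer normal
$\nu_S=\pm e_k$, the projection $p$ multiplies volume by $|c\cdot\nu_S|$.
Hence
\[
\sum_k c_kv_k=\sum_S(c\cdot\nu_S)\int_SF
=\sum_{S:\,c\cdot\nu_S>0}\ \int_{p(S)}F\ -
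 \sum_{S:\,c\cdot\nu_S<0}\ \int_{p(S)}F .
\]
A line in direction $c$ that meets $Q$ enters it through a facet with
$c\cdot\nu_S<0$ and leaves it through a facet with $c\cdot\nu_S>0$. These two
facets are unique unless the line meets an $(m-2)$-dimensional face, and such
faces project to null sets. So in each of the last two sums the sets $p(S)$
tile the shadow $p(Q)$. Both sums therefore equal $\int_{p(Q)}F$.
\end{proof}

\begin{proof}[Proof of the theorem]
The vectors $y_k$ span $\R^n$, so by the Claim there is a linear map
$U\colon\ell_\infty^n\to\F(M)$ with $Uy_k=v_k$ for all $k$. Let
$\beta\colon\F(M)\to\ell_\infty^n$ be the linear map with $\beta\delta_x=x$.
It extends the inclusion of $M$, so $\|\beta\|\le1$.

Since $y_k$ is an integer vector,
$\lfloor A(t+e_k)\rfloor=\lfloor At\rfloor+y_k$. Thus
\[
Uy_k=\int_{Q_k}
\big(\delta_{\lfloor At\rfloor+y_k}-\delta_{\lfloor At\rfloor}\big)\,dt .
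\]
The integrand has norm $\|y_k\|_\infty=1$, and $\beta$ maps it to $y_k$. As
$Q_k$ has volume $1$, we get $\|Uy_k\|\le1$ and $\beta Uy_k=y_k$. The unit
ball of $\ell_\infty^n$ is the convex hull of the $y_k$, so $\|U\|\le1$ and
$\beta U$ is the identity. Therefore
\[
\|x\|_\infty=\|\beta Ux\|_\infty\le\|Ux\|\le\|x\|_\infty
\qquad(x\in\R^n).
\]
Take $u_1,\dots,u_n$ to be the images under $U$ of the standard basis of
$\R^n$.
\end{proof}

\section{Remarks}

\subsection*{1. The consequences in \cite{H} are retained}
The map $U\beta$ is a norm-one projection of $\F(M)$ onto the copy of
$\ell_\infty^n$. Every finite-dimensional polyhedral space is isometric to a
subspace of some $\ell_\infty^n$, and hence to a subspace of some $\F(M)$
with $M$ finite.

\subsection*{2. Other norms, and the size of $M$}
The same proof applies to any norm on $\R^n$ whose unit ball is the convex
hull of $\pm y_1,\dots,\pm y_m$ with $y_k\in\Z^n$. For $\ell_\infty^n$ it is
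therefore enough to take one sign vector from each antipodal pair, so that
$m=2^{n-1}$. Each coordinate of $At$, $t\in Q$, then ranges over an interval
of length $m$ with integer endpoints. This gives $|M|\le(2^{n-1}+1)^n$,
slightly below the bound $(2^{n-1}+4)^n$ stated in \cite{H}.

\subsection*{3. A small instance of the Claim}
Take $y_1=(1,0)$, $y_2=(0,1)$ and $y_3=(1,1)$, so that $Q$ is the ordinary
three-dimensional cube. Writing $\delta_{ab}$ for $\delta_{(a,b)}$, the
construction gives
\[
v_1=\tfrac12(\delta_{10}-\delta_{00})+\tfrac12(\delta_{11}-\delta_{01}),
\qquad
v_2=\tfrac12(\delta_{01}-\delta_{00})+\tfrac12(\delta_{11}-\delta_{10}),
\qquad
v_3=\delta_{11}-\delta_{00}.
\]
The relation $y_1+y_2=y_3$ becomes $v_1+v_2=v_3$. Here the proof of the Claim
looks at the cube along a main diagonal. The shadow is a hexagon, tiled once
by the three front faces and once by the three back faces.

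\end{document}
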